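\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Condition}{Condition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\fq}{\mathfrak{q}}
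\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scpro}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{D}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal adiabatic estimates for the connection Laplacian]
{Optimal Adiabatic Estimates for the Connection Laplacian with Mixed Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct super-adiabatic projections for Laplace-type operators over a fibre bundle whose base is stretched by a factor $\eps^{-1}$. The boundary conditions may be any mixture of Dirichlet and Robin conditions, including the absolute and relative conditions of Hodge theory. One projection serves for all orders and all energies $\Lambda\le c\eps^{-2}$. Its commutator with the operator is $\cO((\eps\sqrt\Lambda)^\infty)$ for smooth data, and $\cO(\exp(-c(\eps\sqrt\Lambda)^{-1/s}))$ for data of Gevrey class $s\geq1$. Examples show that this energy range and these rates are optimal. Second-order perturbations in the horizontal directions are also treated; they reduce the optimal range to $\Lambda\le c\eps^{-1}$.
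\end{abstract}

\maketitle

\section{Introduction}

In the adiabatic limit of a Riemannian fibre bundle the base becomes large compared to the fibres. A Laplace-type operator $H$ on the total space then almost decouples along the isolated parts of the spectrum of its fibrewise part. The decoupling is expressed by a super-adiabatic projection, which is close to a fibrewise spectral projection and almost commutes with $H$. In this paper we determine how small this commutator can be made, and up to which energies, for general mixed boundary conditions.

Such projections were constructed on fibre bundles by Lampart and Teufel~\cite{LT} for functions, and by Haag and Lampart~\cite{HL} for sections of a vector bundle. Magnetic waveguides are treated on this basis in~\cite{HLT}. For Dirichlet conditions, a fixed order $N$ and a fixed energy $\Lambda$, \cite[Thm.~1.1]{HL} gives a projection whose commutator with $H$ is $\cO(\eps^{N+1})$ below $\Lambda$. The method requires a boundary condition that is imposed fibre by fibre. Neumann conditions, and the absolute and relative conditions for differential forms, are not of this type, and their treatment is left open in~\cite[Ex.~1.4]{HL}. For closed manifolds, the adiabatic limit of the Hodge Laplacian was analysed by Mazzeo and Melrose~\cite{MM}. A reduction at leading order by means of quadratic forms is given in~\cite{KRRS}.

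Exponentially small errors are known in other adiabatic problems. Nenciu~\cite{Nen} obtained them for time-dependent Hamiltonians of Gevrey class, and Hagedorn and Joye~\cite{HJ} for molecular wave packets. Closest to our estimates are the almost invariant subspaces of Martinez and Sordoni~\cite{MS} and of Nenciu and Sordoni~\cite{NS}, for analytic operator-valued symbols over Euclidean space with a fixed fibre domain. See~\cite{PST,BFRV} for the smooth pseudo-differential theory, and~\cite{BDT} for formal asymptotics in thin tubes at high longitudinal energy.

We now describe the setting. Let $\pi{:}\,M\to B$ be a fibre bundle with compact fibres $M_x$, possibly with boundary, over a manifold $B$ of dimension $d$ without boundary. Let $g=\pi^*g_B+g_\sV$ be a Riemannian submersion metric and
\[
 g_\eps=\eps^{-2}\pi^*g_B+g_\sV .
\]
Let $(\cE,h,\nabla)$ be a Hermitian vector bundle with metric connection over $M$, and let $\cH=L^2(\cE)$, with the volume of $g$. We write $\nabla_\sV$ and $\nabla_\sH$ for the vertical and horizontal parts of $\nabla$. The boundary condition is given by a subbundle $\cN\subset\cE|_{\partial M}$ and a symmetric endomorphism $\Gamma$ of $\cE|_{\partial M}$. For a symmetric potential $V$ put
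\[
 q_x^\cF(\phi,\psi)=\int_{M_x}\scpro{\nabla_\sV\phi}{\nabla_\sV\psi}+\scpro{\phi}{V\psi}+\int_{\partial M_x}\scpro{\phi}{\Gamma\psi}.
\]
On the $W^1$-sections over $M_x$ with boundary values in $\cN$, this form defines the vertical operator $H^\cF(x)$. The operator $H=-\Delta^\cE_{g_\eps}+V+\eps H_1$ is defined by the form
\begin{equation}\label{eq:q}
 q(\phi,\psi)=\int_B q_x^\cF(\phi,\psi)+\eps^2\int_M\scpro{\nabla_\sH\phi}{\nabla_\sH\psi}
 +\eps\int_M\scpro{D_\eps\phi}{\mathsf b\,D_\eps\psi}
\end{equation}
on $\cQ=\{\psi\in W^1(\cE):\psi|_{\partial M}\in\cN\}$. Here $D_\eps\psi=(\psi,\nabla_\sV\psi,\eps\nabla_\sH\psi)$, and the symmetric endomorphism $\mathsf b$ describes the perturbation $H_1$. The choice $\cN=0$ gives Dirichlet conditions, and $\cN=\cE|_{\partial M}$ gives Neumann or Robin conditions.

All the data may depend on $\eps$, subject to the uniform bounds of Condition~\ref{cond:geom} in Section~\ref{sect:bg}. That condition has a parameter $s\in[1,\infty]$. The value $s=\infty$ means bounded geometry, $s<\infty$ means Gevrey regularity in the base variable, and $s=1$ means analyticity in that variable. After adding a constant to $V$ we may assume that the forms are coercive and that $H\ge1$. We consider any group of eigenbands with a local gap.

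\begin{Condition}\label{cond:gap}
There are $\delta>0$ and bounded continuous functions $f_-<f_+$ on $B$ such that $\dist(f_\pm(x),\sigma(H^\cF(x)))\ge\delta$ for all $x\in B$.
\end{Condition}

Let $P_0(x)$ be the spectral projection of $H^\cF(x)$ for $[f_-(x),f_+(x)]$. It defines a projection $P_0$ on $\cH$, whose range is $L^2(\cP)$ for a bundle $\cP\to B$ of finite rank.

The proof has three steps. First, we write down Kato's perturbation series~\cite{Kato} for $P_0$ at the level of forms, where the boundary condition is fibrewise, and we estimate it in a formal norm in the spirit of~\cite{BK}. Second, we show that the truncated series almost commutes with $H$ on spectral windows, with no loss in the energy. Third, we average over the unitary group of $H$ with band-limited weights, a device familiar from~\cite{HW}, and glue the energy scales by functions of $H$. This restores the operator domain. The resulting almost-projection is turned into a projection as in~\cite{Nen,LT}.

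After stating the results, we derive the local form of $H$ in Section~\ref{sect:bg}, construct the projection in Section~\ref{sect:super}, and prove the lower bounds in Section~\ref{sect:opt}.

\subsection{Main Results}

Put $\kappa=0$ if the block of $\mathsf b$ that pairs two horizontal derivatives vanishes, for instance if $H_1=0$. Otherwise put $\kappa=1$. For $\Lambda\ge1$ we write
\[
 E_\Lambda=1_{(-\infty,\Lambda]}(H),\qquad t=t(\Lambda)=\eps\sqrt\Lambda,\qquad
 \tau=\tau(\Lambda)=\eps\Lambda^{(1+\kappa)/2}.
\]
The constants $c,C,C_k>0$ depend only on the bounds in Conditions~\ref{cond:gap} and~\ref{cond:geom}.

\begin{Theorem}\label{thm:main}
Assume Conditions~\ref{cond:gap} and~\ref{cond:geom}. There is $\tau_0>0$ such that, for all $\eps>0$ and $\Lambda_*\ge1$ with $\tau(\Lambda_*)\le\tau_0$, there exists an orthogonal projection $P_\eps\in\cL(\cH)\cap\cL(\dom(H))$ with
\begin{equation}\label{eq:global}
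 \norm{P_\eps-P_0}\le C\tau(\Lambda_*)\le\tfrac12,\qquad \norm{[H,P_\eps]H^{-1}}\le C\eps .
\end{equation}
For every $1\le\Lambda\le\Lambda_*$ it satisfies $\norm{(P_\eps-P_0)E_\Lambda}\le C\tau(\Lambda)$ and
\begin{equation}\label{eq:main}
 \norm{[H,P_\eps]E_\Lambda}\le\omega(\Lambda):=
 \begin{cases}
  C\exp\bigl(-c\,(\eps\sqrt\Lambda)^{-1/s}\bigr), & s<\infty,\\[2pt]
  \inf_{k\geq 1}C_k\,\tau(\Lambda)^k, & s=\infty .
 \end{cases}
\end{equation}
\end{Theorem}

With the largest admissible $\Lambda_*$, a single projection works for all orders and for all energies up to $c\eps^{-2}$ if $\kappa=0$, and up to $c\eps^{-1}$ if $\kappa=1$. With $\Lambda_*$ fixed we recover the conclusion of~\cite[Thm.~1.1]{HL}, for all $N$ at once. Indeed, in the Dirichlet case $\norm{[H,P_0]H^{-1}}\le C\eps$ by~\cite[Sec.~3.1]{HL}, so~\eqref{eq:global} also gives $P_\eps-P_0=\cO(\eps)$ in $\cL(\dom(H))$. For other boundary conditions $P_0$ need not preserve $\dom(H)$.

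The estimates cannot be improved, even if $P_\eps$ is not required to be a projection.

\begin{Theorem}\label{thm:opt}
Let $\kappa\in\{0,1\}$ and let $b_n\in(0,\frac12]$, $n\ge1$, decay faster than any power of $n$. There is an operator $H$ on $\RR\times[0,1]$, with $\cE=\CC^2$, Dirichlet conditions and this value of $\kappa$, that satisfies Conditions~\ref{cond:gap} and~\ref{cond:geom} and has the following properties. For all $0<\eps\le\frac12$, $\Lambda\ge36$ and $P\in\cL(\cH)\cap\cL(\dom(H))$:
\begin{enumerate}
 \item $\norm{(P-P_0)E_\Lambda}+\norm{[H,P]E_\Lambda}\ge\frac1{10}b_1\min(\tau,1)$;
 \item if $\norm{(P-P_0)E_\Lambda}\le\frac14$, then $\norm{[H,P]E_\Lambda}\ge\frac13b_{\lceil2/t\rceil}$.
\end{enumerate}
For $b_n=\frac12\exp(-n^{1/s})$ the data are of class $s$, and the lower bound in (2) is at least $c\exp(-C(\eps\sqrt\Lambda)^{-1/s})$.
\end{Theorem}

By (1), the distance $\tau$ from $P_0$ and the energy threshold $\tau\sim1$ are optimal. By (2), so is the Gevrey rate, up to the values of the constants. For smooth data, (2) excludes any fixed rate beyond $\cO(t^\infty)$.

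\begin{Remark}
Two limitations should be noted. For $s=\infty$ and $\kappa=1$ the upper bound is $\cO((\eps\Lambda)^\infty)$. This equals $\cO(t^\infty)$ for $\Lambda\le\eps^{-a}$ with any $a<1$, but we do not determine the best rate in the remaining range. Also, our perturbations $H_1$ are differential operators, which is the class of examples given in~\cite{HL}. The proof uses only Lemma~\ref{lem:local} and so allows operator-valued coefficients, but we do not claim that it covers every operator admitted by the abstract Condition~3 of~\cite{HL}.
\end{Remark}

Following~\cite{LT,HL}, we define the Sz.-Nagy unitary and the effective operator by
\[
 U_\eps=(P_\eps P_0+P_\eps^\perp P_0^\perp)\bigl(1-(P_\eps-P_0)^2\bigr)^{-1/2},\qquad
 \Heff=U_\eps^*P_\eps HP_\eps U_\eps .
\]

\begin{Corollary}\label{cor:eff}
The operator $\Heff$ is self-adjoint on $U_\eps^*P_\eps\dom(H)\subset L^2(\cP)$. For $1\leq\Lambda\le\Lambda_*$ the following hold.
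\begin{enumerate}
 \item $\norm{(e^{-\I\xi H}-U_\eps e^{-\I\xi\Heff}U_\eps^*)P_\eps E_\Lambda}\le2|\xi|\,\omega(\Lambda)$ for all $\xi\in\RR$.
 \item If $\lambda\in\sigma(\Heff)$ and $\lambda\le\Lambda/2$, then $\dist(\lambda,\sigma(H))\le2\omega(\Lambda)$.
 \item Let $\Lambda_1=\inf_x\min\sigma(H^\cF(x)|_{\ker P_0(x)})$ and $\Lambda=\Lambda_*=2\Lambda_1$. Every $\lambda\in\sigma(H)$ with $\lambda\le\Lambda_1-C\eps$ satisfies $\dist(\lambda,\sigma(\Heff))\le\omega(\Lambda)$. Here $C$ may depend on $\Lambda_1$.
\end{enumerate}
\end{Corollary}

The next example covers the case left open in~\cite{HL}.

\begin{Example}\label{ex:Hodge}
Let $g$ be independent of $\eps$ and satisfy the bounds of Condition~\ref{cond:geom}, and let $\cE=\Lambda^pT^*M\otimes\CC$. Rescaling horizontal covectors identifies the bundle metric of $g_\eps$ with that of $g$. Let $\cN$ consist of the forms with vanishing $g_\eps$-normal part (absolute conditions) or vanishing tangential part (relative conditions). By the Bochner--Gaffney formula~\cite{Schwarz}, the form $\norm{\dd\psi}^2+\norm{\delta_\eps\psi}^2$ on $\cQ$ is of type~\eqref{eq:q} with $\mathsf b=0$. Here $\nabla$ is the Levi-Civita connection of $g_\eps$, $V$ is given by its curvature, and $\Gamma$ by the second fundamental form of $\partial M$.

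To check that these data are uniform in $\eps$, substitute $x=x_0+\eps X$ in a trivialisation in which the horizontal lift of $\partial_i$ is $\partial_i+Y_i$. Then
\[
 g_\eps=g_{ij}\,\dd X^i\dd X^j+(g_\sV)_{ab}\,(\dd y^a-\eps Y_i^a\dd X^i)(\dd y^b-\eps Y_j^b\dd X^j),
\]
with coefficients evaluated at $(x_0+\eps X,y)$. This is smooth in $\eps$, and at $\eps=0$ it is the product metric of $\RR^d\times M_{x_0}$. Hence $V$, $\Gamma$, $\cN$ and $\nabla_\sV$ differ by $\cO(\eps)$ from their values for the product. The connection coefficients in the direction $\partial_{X^i}=\eps\partial_{x^i}$ are $\cO(\eps)$. So Condition~\ref{cond:geom} holds.

At $\eps=0$ the vertical operator is the absolute or relative Hodge Laplacian of $M_x$, tensored with the identity on forms of the base. Its kernel has constant dimension and the fibre metrics form a precompact family, so the first non-zero eigenvalue has a uniform lower bound. Straighten $\cN$ as in the proof of Lemma~\ref{lem:local}. The vertical forms for $\eps>0$ and $\eps=0$ then have the same domain and differ by $\cO(\eps)$. Thus Condition~\ref{cond:gap} holds for the group of eigenvalues that emerges from zero, and
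\[
 \cP_x\cong\bigoplus_{j}\mathscr H^j_x\otimes\Lambda^{p-j}T_x^*B ,
\]
where $\mathscr H_x^j$ is the cohomology $H^j(M_x;\CC)$ or $H^j(M_x,\partial M_x;\CC)$. By Corollary~\ref{cor:eff}, the effective operator on $\cP$ gives the low spectrum of the Hodge Laplacian up to $\cO(\eps^\infty)$, and up to $\cO(e^{-c/\eps})$ if $s=1$.
\end{Example}

\section{Bounded geometry and horizontal regularity}\label{sect:bg}

\begin{Condition}\label{cond:geom}
The base has an atlas of bounded multiplicity with charts $U_\nu\cong\{x\in\RR^d:|x|<4\}$, and a partition of unity $\chi_\nu$, supported in $\{|x|<1\}$, with uniformly bounded derivatives. Over $U_\nu$ there are trivialisations $M\cong U_\nu\times F$ and $\cE\cong U_\nu\times\cF_\nu$. Here $F$ is a fixed compact Riemannian manifold, and the $\cF_\nu\to F$ are Hermitian bundles with connection, of uniformly bounded geometry.

In these trivialisations let $f$ be any of the following smooth objects: $g_B$, $g_\sV$, $h$ or their inverses; the vertical fields $Y_i$ for which $\partial_i+Y_i$ is horizontal; the connection form of $\nabla$ relative to the product connection; $V$, $\Gamma$, $\mathsf b$; the orthogonal projection onto $\cN$. Then
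\[
 |\partial_x^\alpha\nabla_y^jf|\le C_{|\alpha|,j}
\]
uniformly in $\nu$ and $\eps$. If $s<\infty$, we require in addition that $C_{l,j}\le C_j^{l+1}\,l!^s$.
\end{Condition}

For $s=\infty$, such trivialisations exist under the geometric hypotheses of~\cite{HL}, by~\cite[Prop.~2.8]{HL}.

We state the estimates below for $s<\infty$. Those concerning a fixed order of differentiation or truncation involve only finitely many derivatives of the data. \emph{For $s=\infty$ they therefore hold with $s$ replaced by $1$ and with constants that depend on this order.}

\begin{Lemma}\label{lem:local}
After a refinement of the atlas, the sections over each $U_\nu$ can be identified, fibrewise and unitarily, with $L^2(U_\nu,\cK)$ in such a way that the domain of $q^\cF_x$ is a fixed Hilbert space $\cV\subset\cK\subset\cV^*$. Put $J\psi=(\psi,\eps\partial_1\psi,\dots,\eps\partial_d\psi)$, with values in $\cW=\cV\oplus\cK^d$. The integrand of~\eqref{eq:q} over $B$ is then $\fq_x(J\phi,J\psi)\,\dd x$, where
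\begin{equation}\label{eq:fq}
 \fq_x=q_x^\cF\oplus(g^{ij})+\cO(\eps)
\end{equation}
as forms on $\cW$. The associated differential operator is $H(\eps)$, where
\begin{equation}\label{eq:Htheta}
\begin{gathered}
 H(\theta)=H^\cF+S(\theta),\qquad S(\theta)=\theta S_1+\theta^2S_2+\theta^3S_3,\\
 S_2=L+w^i\partial_i+w^0,\qquad L=-\partial_ig^{ij}\partial_j .
\end{gathered}
\end{equation}
The operator $S_1$ has order zero in $x$. The operator $S_3$ has order at most two and vanishes if $\kappa=0$. The coefficients of $L$ are scalar, the second-order coefficients of $S_3$ lie in $\cL(\cK)$, and all other coefficients lie in $\cL(\cV,\cV^*)$. In these norms each coefficient $a$, and also $a=\fq_x$, satisfies
\begin{equation}\label{eq:gev}
 \norm{\partial^\alpha a}\le C^{|\alpha|+1}|\alpha|!^s .
\end{equation}
\end{Lemma}

\begin{proof}
In a chart the scalar product of $\cH$ has a positive matrix density $\mathsf m(x,y)$. Multiplication by $\mathsf m^{1/2}$ is unitary onto $L^2(U_\nu,\cK)$ with $\cK=L^2(\cF_\nu)$. Let $\Pi(x,y)$, $y\in\partial F$, be the orthogonal projection onto $\mathsf m^{1/2}\cN$. After subdividing and rescaling the charts in a uniform way, $\Pi(x,y)$ is close to $\Pi(0,y)$. The Sz.-Nagy formula gives a unitary $u(x,y)$ close to $1$ with $u\Pi(0,y)u^*=\Pi(x,y)$. Extend $\log u$ to $F$ by parallel transport in a collar and a cut-off in $y$, and exponentiate. After multiplication by $u^*$, the fibre form domain consists of the $W^1$-sections with boundary values in the range of $\Pi(0,\cdot)$. This space is $\cV$. Products and analytic functional calculus preserve the bounds of Condition~\ref{cond:geom}.

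In this representation the covariant derivative along the horizontal lift of $\partial_i$ is $\partial_i+\mathsf y_i(x)$, with $\mathsf y_i\in\cL(\cV,\cK)$. Inserting this into~\eqref{eq:q} and using the trace inequality for $\Gamma$ gives~\eqref{eq:fq} and~\eqref{eq:gev}. Let $S_1$ and $S_3$ be given by the parts of $\mathsf b$ with no and with two horizontal derivatives. Let $S_2$ be given by the horizontal term of~\eqref{eq:q} together with the part of $\mathsf b$ with one horizontal derivative. Integration by parts in $x$ alone gives~\eqref{eq:Htheta}.
\end{proof}

The boundary terms are contained in $\cV^*$, so no operator domain appears in~\eqref{eq:Htheta}. By our normalisation, $q^\cF_x$ is uniformly coercive on $\cV$. For small $\eps$ the same holds for $\fq_x$ on $\cW$.

Given $x_0\in B$, let $\mathcal C$ be the circle with diameter $[f_-(x_0),f_+(x_0)]$. For $z\in\mathcal C$ and $x$ near $x_0$, the resolvent $R(z)=(H^\cF(x)-z)^{-1}$ is smooth in $x$ and uniformly bounded in $\cL(\cV^*,\cV)$. Moreover $P_0=\frac{\I}{2\pi}\int_{\mathcal C}R(z)\,\dd z$. In particular $P_0$ and $\partial_iP_0$ are uniformly bounded in $\cL(\cV^*,\cV)$.

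\begin{Lemma}\label{lem:P0}
The projection $P_0$ is bounded on $\cQ$, and as forms
\[
 \norm{H^{-1/2}[H,P_0]H^{-1/2}}\le C\eps,\qquad \norm{[\log H,P_0]}\le C\eps .
\]
\end{Lemma}

\begin{proof}
We have $JP_0\psi=(P_0\oplus\dots\oplus P_0)J\psi+\cO(\eps)\norm{\psi}_\cK$, and this diagonal operator is symmetric for $q_x^\cF\oplus(g^{ij})$. By~\eqref{eq:fq},
\[
 |\fq_x(JP_0\phi,J\psi)-\fq_x(J\phi,JP_0\psi)|\le C\eps\norm{J\phi}_\cW\norm{J\psi}_\cW .
\]
Integration over $B$ gives the first bound. For the second, write
\[
 [\log H,P_0]=\int_0^\infty(H+\xi)^{-1}[H,P_0](H+\xi)^{-1}\dd\xi
\]
and use the Cauchy--Schwarz inequality together with $\int_0^\infty H(H+\xi)^{-2}\dd\xi=1$.
\end{proof}

States of bounded energy are regular in the base variable. This follows by the method of nested domains, as in~\cite{KN}. In the next lemma, $\norm{\cdot}_X$ is the norm of $L^2(\{|x|<3\},X)$, summed in $\ell^2$ over all charts. We put $\mu_0=\sqrt\Lambda/\eps$.

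\begin{Lemma}\label{lem:reg}
Every $\psi\in E_\Lambda\cH$ is a smooth $\cV$-valued function in every chart. If $|\alpha|^s\le\mu_0$, then
\[
 \norm{\partial^\alpha\psi}_\cK+\Lambda^{-1/2}\norm{\partial^\alpha\psi}_\cV\le C^{|\alpha|+1}\mu_0^{|\alpha|}\norm{\psi}.
\]
\end{Lemma}

\begin{proof}
The space $E_\Lambda\cH$ is invariant under $H$, and translations in $x$ preserve $\cV$. So smoothness follows by induction from the usual difference quotient argument. The case $\alpha=0$ is coercivity.

Fix $l\ge1$ with $l^s\le\mu_0$, and let $B_i=\{|x|<4-i/l\}$ for $0\le i\le l$. Let $e_i$ be the supremum, over $|\alpha|=i$ and over unit vectors $\psi\in E_\Lambda\cH$, of the $\ell^2$-sum over the charts of $\norm{J\partial^\alpha\psi}_{L^2(B_i,\cW)}$. Then $e_0\le C\sqrt\Lambda$. For $|\alpha|=i\ge1$, differentiating the equation gives
\[
 \int\fq_x(J\phi,J\partial^\alpha\psi)=\scpro{\phi}{\partial^\alpha H\psi}
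 -\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\int(\partial^\beta\fq_x)(J\phi,J\partial^{\alpha-\beta}\psi).
\]
Take $\phi=\zeta^2\partial^\alpha\psi$, where $\zeta=1$ on $B_i$, $\zeta$ is supported in $B_{i-1}$, and $|\partial\zeta|\le Cl$. On $B_{i-1}$ the $\cK$-norms of $\partial^\alpha\psi$ and $\partial^\alpha H\psi$ are at most $e_{i-1}/\eps$ and $\Lambda e_{i-1}/\eps$. Also $\binom ijj!^s\le l^{sj}$. Summing over the charts, we find that $X=\norm{\zeta J\partial^\alpha\psi}_\cW$ satisfies
\[
 cX^2\le Cl\,e_{i-1}X+\mu_0^2e_{i-1}^2+C(X+l\,e_{i-1})\sum_{j=1}^i(Cl^s)^je_{i-j}.
\]
Hence $e_i\le\sum_{j=1}^i(C\mu_0)^je_{i-j}$, and so $e_i\le(2C\mu_0)^ie_0$. For $|\alpha|=l$ the claim follows from $\norm{\partial^\alpha\psi}_\cV\le e_l$ and $\norm{\partial^\alpha\psi}_\cK\le e_{l-1}/\eps$.
\end{proof}

\section{Construction of the super-adiabatic projection}\label{sect:super}

\subsection{The formal series}

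For $O\subset B$ open, let $\mathscr C(O)$ consist of the sections that are smooth $\cV$-valued functions in \emph{every} chart. Define $\mathscr C^*(O)\supset\mathscr C(O)$ in the same way with $\cV^*$; its elements are fields of functionals on the fibre form domains. The operators $H^\cF$ and $S_l$ come from globally defined forms, so they map $\mathscr C(O)$ to $\mathscr C^*(O)$ independently of any chart. For small $O$, the resolvent $R(z)$ maps $\mathscr C^*(O)$ to $\mathscr C(O)$. We can therefore define the formal power series
\begin{equation}\label{eq:Kato}
 P(\theta)=\sum_{n\ge0}\theta^np_n=\frac{\I}{2\pi}\int_{\mathcal C}\sum_{k\ge0}R(z)\bigl(-S(\theta)R(z)\bigr)^k\dd z .
\end{equation}
By Cauchy's theorem the local definitions agree, so $p_n{:}\,\mathscr C^*(B)\to\mathscr C(B)$ is globally defined, and $p_0=P_0$. In a chart, $p_n=\sum_{|\alpha|\le n}p_{n,\alpha}\partial^\alpha$ with coefficients in $\cL(\cV^*,\cV)$. The integrand in~\eqref{eq:Kato} is the formal inverse of $H(\theta)-z$ and satisfies the resolvent identity. As in~\cite[Ch.~II]{Kato}, it follows that
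\begin{equation}\label{eq:formal}
 P(\theta)^2=P(\theta),\qquad [H(\theta),P(\theta)]=0 .
\end{equation}

The individual terms of~\eqref{eq:Kato} are too large to be useful, since $\eps^2L$ is not small. We will estimate $P(\theta)$ from~\eqref{eq:formal} instead, where $L$ enters only through a commutator.

Fix a chart, a point $x_0$ in it, an integer $m\ge1$, and $\rho=c_0m^{-s}$ with a small constant $c_0$. For an operator-valued function $a$ put
\[
 |a|_j=\max_{|\beta|=j}\norm{\partial^\beta a(x_0)},\qquad |a|_{(k)}=\sum_{j=0}^k\binom kj\rho^j|a|_j .
\]
The second quantity increases with $k$. The Leibniz rule and $\binom k{i+j}\binom{i+j}i\le\binom ki\binom kj$ give the first of the following inequalities, and Vandermonde's identity gives the second:
\begin{equation}\label{eq:jets}
 |ab|_{(k)}\le|a|_{(k)}|b|_{(k)},\qquad
 \sum_{\gamma\le\alpha}\binom\alpha\gamma\rho^{|\gamma|}|\partial^\gamma b|_{(k)}\le|b|_{(k+|\alpha|)} .
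\end{equation}
For $\vartheta\ge0$, $\mu\ge1/\rho$ and a series $a=\sum_n\theta^n\sum_{|\alpha|\le n}a_{n,\alpha}\partial^\alpha$, define
\[
 \norm{a}_*=\sum_{n\le m}\sum_{|\alpha|\le n}\vartheta^n\mu^{|\alpha|}\,|a_{n,\alpha}|_{(m-n)} .
\]
We use this norm for coefficients in any of the spaces of operators between $\cV$ and $\cV^*$.

\begin{Lemma}\label{lem:series}
Let $\eta=\vartheta+\vartheta^2\mu/\rho+\kappa\vartheta^3\mu^2$. There are $\eta_0$ and $C$, independent of $m$, $\mu$ and $x_0$, such that $\eta\le\eta_0$ implies
\[
 \norm{P(\theta)-P_0}_*\le C\eta\quad\text{in }\cL(\cV^*,\cV).
\]
Moreover, $\theta^{n+l}[S_l,p_n]=G'+G''$, where the coefficients of $G'$ lie in $\cL(\cV^*)$, those of $G''$ lie in $\cL(\cV)$, and $\norm{G'}_*+\norm{G''}_*\le C\eta$. This decomposition does not depend on the parameters of the norm.
\end{Lemma}

\begin{proof}
The product of two monomials is
\[
 \theta^na\partial^\alpha\cdot\theta^{n'}b\partial^{\alpha'}
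 =\theta^{n+n'}\sum_{\gamma\le\alpha}\binom\alpha\gamma a\,(\partial^\gamma b)\,\partial^{\alpha+\alpha'-\gamma}.
\]
Apply~\eqref{eq:jets} with $k=m-n-n'$, and note that $k+|\alpha|\le m-n'$ and $\mu^{-|\gamma|}=(\mu\rho)^{-|\gamma|}\rho^{|\gamma|}$. It follows that $\norm{ab}_*\le\norm a_*\norm b_*$ for all series. It also follows that the terms with $\gamma\ne0$ contribute at most $(\mu\rho)^{-1}\norm a_*\norm b_*$.

By~\eqref{eq:gev}, each coefficient in~\eqref{eq:Htheta} satisfies
\[
 |a-a(x_0)|_{(m)}\le C\sum_{j\ge1}(C\rho m^s)^j\le Cc_0 .
\]
Thus $\norm{\theta^2L}_*\le C\vartheta^2\mu^2$, and $S'=S-\theta^2L$ satisfies $\norm{S'}_*\le C\eta$. The coefficients of $L$ are scalar, so the terms with $\gamma=0$ cancel in a commutator with $L$. Hence
\begin{equation}\label{eq:adL}
 \norm{[\theta^2L,a]}_*\le2(\mu\rho)^{-1}\norm{\theta^2L}_*\norm a_*\le C\eta\norm a_* .
\end{equation}
For $c_0$ small, the resolvent identity between $x$ and $x_0$ gives $|R(z)|_{(m)}\le C$ for $z\in\mathcal C$. Therefore $|P_0|_{(m)}\le C$ as well.

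Let $X=P(\theta)-P_0$. By~\eqref{eq:formal}, the part of $X$ that is diagonal with respect to $P_0$ is $X^2-P_0X^2-X^2P_0$, and $[H^\cF,X]=-[S,P(\theta)]$. Since $R[H^\cF,X]R=XR-RX$, we get
\[
 [P_0,X]=\frac{\I}{2\pi}\int_{\mathcal C}R(z)\,[S,P_0+X]\,R(z)\,\dd z .
\]
The off-diagonal part of $X$ is $[P_0,[P_0,X]]$. Consequently $f(\vartheta)=\norm X_*$ satisfies
\[
 f\le C\bigl(f^2+\eta(1+f)\bigr).
\]
Now $f$ is a polynomial in $\vartheta$ with $f(0)=0$, and $\eta$ increases with $\vartheta$. If $\eta_0$ is small, the inequality excludes the value $f=1/(4C)$ as long as $\eta\le\eta_0$. By continuity $f$ stays below this value, and the first claim follows.

For the second claim let $S_l'$ be the coefficients of $S'$. Take $G''=-\theta^{n+l}p_nS_l'$ and $G'=\theta^{n+l}S'_lp_n$, adding $\theta^{n+2}[L,p_n]$ to $G'$ if $l=2$. The bound follows from~\eqref{eq:adL} and $\norm{\theta^np_n}_*\le C$.
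\end{proof}

\subsection{Estimates on spectral windows}

If we combined Lemmas~\ref{lem:reg} and~\ref{lem:series} directly, the unbounded coefficients of $G'$ and $G''$ would cost a factor $\sqrt\Lambda$. We now show that between states in a spectral window of width $\sigma$ they cost only $\sqrt\sigma$.

In a chart write
\[
 H=T+\sA+H',\qquad T=\eps^2L,\qquad \sA=H^\cF+\eps^2w^i\partial_i,\qquad H'=\eps S_1+\eps^2w^0+\eps^3S_3 .
\]
We extend $g^{ij}$ and all other coefficients from $\{|x|\le2\}$ to $\RR^d$. To do so, compose them with a fixed smooth map $\RR^d\to\{|x|<3\}$ that is the identity on $\{|x|\le2\}$ and is constant near infinity. Norms in the next lemma are those of $L^2(\RR^d,X)$. Fix $\lambda\in[0,\Lambda]$ and $\sigma\ge1$. For $u\in C_0^\infty(\RR^d,\cV)$ put
\[
 [u]=\norm u_\cK+\eps\norm u_\cV+\inf\bigl\{\sigma^{-1}\norm{f_1}_\cK+\norm{f_2}_{\cV^*}:(T+\sA-\lambda)u=f_1+f_2\bigr\}.
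\]

\begin{Lemma}\label{lem:bilinear}
Let $t\le c$, and let $G$ belong to $C^2_{\mathrm b}(\RR^d,\cL(\cV^*))$ or to $C^2_{\mathrm b}(\RR^d,\cL(\cV))$. Then
\[
 |\scpro u{Gv}|\le C\sqrt\sigma\,\norm G_{C^2}\,[u]\,[v].
\]
\end{Lemma}

\begin{proof}
Let $D=T-\lambda$, $Z=|D+\I\sigma|$, and $r_\xi=(D+\I\xi)^{-1}$ for $\xi\ge\sigma$. These operators are scalar, so they act with the same norms on $L^2(\RR^d,X)$ for every Hilbert space $X$. The functional calculus gives
\begin{equation}\label{eq:square}
 cZ^{-1}\le\int_\sigma^\infty r_\xi^*r_\xi\,\dd\xi\le CZ^{-1},\qquad
 \int_\sigma^\infty|D|\,r_\xi^*r_\xi\,\dd\xi\le\frac\pi2 .
\end{equation}
Since $\norm{(1+T)r_\xi}\le3\Lambda$, ellipticity bounds $(\eps\partial)^\beta r_\xi$ and $r_\xi(\eps\partial)^\beta$ by $C\Lambda^{|\beta|/2}$ for $|\beta|\le2$. The commutator $[T,\sA]$ is a sum of terms $\eps(\eps\partial)^\beta a$ with $|\beta|\le1$ and $\eps^2(\eps\partial)^\beta a$ with $|\beta|\le2$, where $a$ is bounded in $\cL(\cV,\cV^*)$. Hence $r_\xi[T,\sA]$ has norm at most $Ct$ from $L^2(\cV)$ to $L^2(\cV^*)$.

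Let $(D+\sA)u=f_1+f_2$ and $u_\xi=r_\xi u$. Then
\begin{equation}\label{eq:uxi}
 (D+H^\cF)u_\xi=-\eps^2w^i\partial_iu_\xi+r_\xi[T,\sA]u_\xi+r_\xi(f_1+f_2).
\end{equation}
Because $T\le\Lambda+|D|$, the first two terms on the right have $\cV^*$-norm at most
\[
 Ct\norm{u_\xi}_\cV+C\eps\norm{|D|^{1/2}u_\xi}_\cV .
\]
Pair~\eqref{eq:uxi} with $u_\xi$, use the coercivity of $H^\cF$, and absorb the term containing $t$. This gives
\[
 c\norm{u_\xi}_\cV^2\le\norm{|D|^{1/2}u_\xi}_\cK^2+\eps^2\norm{|D|^{1/2}u_\xi}_\cV^2
 +\xi^{-2}\bigl(\norm u_\cK\norm{f_1}_\cK+\norm{f_2}_{\cV^*}^2\bigr).
\]
Integrating over $\xi\ge\sigma$ and using~\eqref{eq:square}, we obtain
\begin{equation}\label{eq:minus}
 \norm{Z^{-1/2}u}_\cV\le C[u].
\end{equation}
Equation~\eqref{eq:uxi} also gives
\[
 \norm{Du_\xi}_{\cV^*}\le C\norm{u_\xi}_\cV+C\eps\norm{|D|^{1/2}u_\xi}_\cV+\xi^{-1}\norm{f_1+f_2}_{\cV^*}.
\]
Squaring and integrating yields $\norm{DZ^{-1/2}u}_{\cV^*}\le C\sqrt\sigma[u]$. Since $Z^2=D^2+\sigma^2$, it follows that
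\begin{equation}\label{eq:plus}
 \norm{Z^{1/2}u}_{\cV^*}\le C\sqrt\sigma\,[u].
\end{equation}

Now let $G$ take values in $\cL(\cV^*)$. We have $\norm{[T,G]r_\sigma}\le Ct\norm G_{C^2}$, so $ZGZ^{-1}$ is bounded on $L^2(\cV^*)$ by $C\norm G_{C^2}$. By interpolation the same holds for $Z^{1/2}GZ^{-1/2}$. The claim follows from~\eqref{eq:minus}, \eqref{eq:plus} and
\[
 |\scpro u{Gv}|\le\norm{Z^{-1/2}u}_\cV\norm{Z^{1/2}Gv}_{\cV^*}.
\]
For $G$ with values in $\cL(\cV)$, pass to the adjoint.
\end{proof}

Let $1_{\lambda,\sigma}$ be the spectral projection of $H$ for $[\lambda-\sigma,\lambda+\sigma]\cap[1,\Lambda]$.

\begin{Lemma}\label{lem:quasi}
Let $\zeta_\nu$ be cut-offs supported in $\{|x|<2\}$, with uniformly bounded derivatives. If $\tau\le1$, $\psi=1_{\lambda,\sigma}\psi$ and $(|\alpha|+2)^s\le\mu_0$, then
\[
 \Bigl(\sum_\nu[\zeta_\nu\partial^\alpha\psi]^2\Bigr)^{1/2}\le C^{|\alpha|+1}\mu_0^{|\alpha|}\norm\psi .
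\]
\end{Lemma}

\begin{proof}
Put $l=|\alpha|$ and $\mathsf k=C^{l+1}\mu_0^l\norm\psi$, where $C$ may grow from line to line. Lemma~\ref{lem:reg} bounds the first two terms of $[\zeta\partial^\alpha\psi]$ by $\mathsf k$ and $t\mathsf k$. For the third take
\[
 f_1=\zeta\partial^\alpha(H-\lambda)\psi,\qquad f_2=[T+\sA,\zeta\partial^\alpha]\psi-\zeta\partial^\alpha H'\psi .
\]
Lemma~\ref{lem:reg}, applied to $(H-\lambda)\psi$, gives $\norm{f_1}_\cK\le\sigma\mathsf k$.

Expand $f_2$ by the Leibniz rule. Moving $j\ge1$ of the derivatives in $\partial^\alpha$ to a coefficient produces a factor at most $C^{j+1}\binom ljj!^s\le C^{j+1}l^s\mu_0^{j-1}$, and leaves $j$ fewer derivatives on $\psi$. The net gain is a factor $\mu_0^{-1}$, up to $C^{l+1}$. A derivative on $\zeta$ gains the same factor. Every term of the commutator has at least one such gain. Hence, by Lemma~\ref{lem:reg}, its $\cV^*$-norm is at most
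\[
 \mu_0^{-1}\bigl(\eps^2\mu_0^2+\sqrt\Lambda+\eps^2\mu_0\sqrt\Lambda\bigr)\mathsf k\le3t\,\mathsf k .
\]
The second-order coefficients of $S_3$ are bounded on $\cK$. So the term with $H'$ is at most
\[
 \bigl(\eps\sqrt\Lambda+\kappa\eps^3(\mu_0\sqrt\Lambda+\mu_0^2)\bigr)\mathsf k\le3\tau\,\mathsf k . \qedhere
\]
\end{proof}

We write $P^N=\sum_{n\le N}\eps^np_n$, and $Y^N=E_\Lambda P^NE_\Lambda$ for its compression to $E_\Lambda\cH$.

\begin{Proposition}\label{prop:window}
Let $N\ge0$ and $K\ge2$ satisfy $K^3((N+5)^st+\tau)\le c$. Then, for $1\le n\le N$, $\lambda\in[0,\Lambda]$ and $\sigma\ge1$,
\begin{align}
 \norm{\eps^np_nE_\Lambda}&\le Cn^{d+s}K^{3-n}\tau,\label{eq:pn}\\
 \norm{1_{\lambda,\sigma}[H,Y^N]1_{\lambda,\sigma}}&\le C\sqrt\sigma\,(N+5)^{d+3s}K^{2-N}\tau .\label{eq:window}
\end{align}
\end{Proposition}

\begin{proof}
Take $\vartheta=K\eps$ and $\mu=C_1\mu_0$, with $C_1$ so large that the bounds in Lemmas~\ref{lem:reg} and~\ref{lem:quasi} are at most $C\mu^{|\alpha|}\norm\psi$. Let $m\le N+5$. Since $\mu_0\ge1/t$, the hypothesis gives $m^s\le\mu_0$ and $\mu\ge1/\rho$. Moreover
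\[
 \eta\le CK^3(m^st+\tau)\le\min(\eta_0,\,CK^3m^s\tau).
\]
With $m=n$, Lemma~\ref{lem:series} gives $\eps^n\mu^{|\alpha|}\norm{p_{n,\alpha}(x)}\le CK^{3-n}n^s\tau$ for all $x$. There are at most $(n+1)^d$ indices $\alpha$, so Lemma~\ref{lem:reg} yields~\eqref{eq:pn}.

Now take $m=N+5$, and let $\phi,\psi$ lie in the range of $1_{\lambda,\sigma}$. Lemmas~\ref{lem:reg} and~\ref{lem:series} show that $P^N\psi\in\cQ$. Therefore $\scpro{H\phi}{P^N\psi}=\sum_\nu q(\chi_\nu\phi,P^N\psi)$. By~\eqref{eq:formal},
\[
 \scpro\phi{[H,Y^N]\psi}=\sum_\nu\ \sum_{\substack{1\le l\le3\\ 0\le n\le N<n+l}}\scpro{\chi_\nu\phi}{\eps^{n+l}[S_l,p_n]\psi}.
\]
The inner sum has at most six terms, each with $N+1\le n+l\le m-2$. By Lemma~\ref{lem:series}, each operator $\eps^{n+l}[S_l,p_n]$ is a sum of at most $2m^d$ terms $G\partial^\alpha$. Here $|\alpha|\le m-2$, the coefficient $G$ takes values in $\cL(\cV^*)$ or in $\cL(\cV)$, and
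\[
 \mu^{|\alpha|}\norm G_{C^2}\le C\rho^{-2}K^{-N-1}\eta\le Cm^{3s}K^{2-N}\tau .
\]
Insert a cut-off $\zeta_\nu$, equal to one on $\{|x|\le1\}$, in front of $\partial^\alpha\psi$. Then~\eqref{eq:window} follows from Lemma~\ref{lem:bilinear}, the Cauchy--Schwarz inequality in $\nu$, and Lemma~\ref{lem:quasi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first treat one energy scale.

\begin{Lemma}\label{lem:A}
If $\tau(\Lambda)\le c$, there is a self-adjoint operator $A_\Lambda$ on $E_\Lambda\cH$ with
\[
 \norm{A_\Lambda-E_\Lambda P_0E_\Lambda}\le C\tau,\qquad
 \norm{[H,A_\Lambda]}\le\begin{cases}C\tau\exp(-ct^{-1/s}),&s<\infty,\\ C_k\tau^k\ \text{for all }k\ge1,&s=\infty.\end{cases}
\]
\end{Lemma}

\begin{proof}
We begin by choosing $N$. For $s<\infty$, take $K=2$ and $N=\lfloor c't^{-1/s}\rfloor$ with $c'$ small. Then~\eqref{eq:pn} gives $\norm{Y^N-Y^0}\le C\tau$. For $\sigma=1$, the right side of~\eqref{eq:window} is at most $C\tau\exp(-ct^{-1/s})$.

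For $s=\infty$ the constants in Proposition~\ref{prop:window} depend on $N$. Take $K=\tau^{-1/4}$. There is a sequence $\tau_N\downarrow0$, $N\ge3$, such that for $\tau\le\tau_N$ the proposition applies, the terms~\eqref{eq:pn} with $4\le n\le N$ sum to at most $\tau$, and~\eqref{eq:window} with $\sigma=1$ is at most $\tau^{(N+1)/4}$. The terms with $n\le3$ are $\cO(\tau)$, by the proposition with $N=3$ and $K=2$. Let $N$ be the largest integer with $\tau\le\tau_N$. Then again $\norm{Y^N-Y^0}\le C\tau$, and $\tau^{(N+1)/4}\le C_k\tau^k$ for every $k$.

For an operator $Y$ on $E_\Lambda\cH$ and a Schwartz function $v$, let
\[
 \langle Y\rangle_v=\int_\RR v(\xi)\,e^{\I\xi H}Ye^{-\I\xi H}\dd\xi .
\]
Suppose that $\hat v$ is supported in $(-\sigma,\sigma)$. Then $\langle Y\rangle_v$ is block tridiagonal for a partition of the spectrum into intervals of length $\sigma$, so
\begin{equation}\label{eq:band}
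 \norm{\langle Y\rangle_v}\le3\norm v_{L^1}\sup_{\lambda\in[0,\Lambda]}\norm{1_{\lambda,\sigma}Y1_{\lambda,\sigma}} .
\end{equation}
Fix a real even function $w$ with $\hat w\in C_0^\infty(-1,1)$ and $\hat w=1$ near $0$. Let $A_\Lambda$ be the self-adjoint part of $\langle Y^N\rangle_w$. The commutator bound follows from~\eqref{eq:band} with $\sigma=1$.

It remains to show that $\norm{\langle Y^0\rangle_w-Y^0}\le C\tau$. Put $w_j(\xi)=2^jw(2^j\xi)$. For large $j$ we have $\langle Y^0\rangle_{w_j}=Y^0$. Write $w_j-w_{j-1}=v_j'$, where $\norm{v_j}_{L^1}=C2^{-j}$ and $\hat v_j$ is supported in $(-2^j,2^j)$. Integration by parts gives $\langle Y^0\rangle_{v_j'}=-\I\langle[H,Y^0]\rangle_{v_j}$. Now use~\eqref{eq:band}, and~\eqref{eq:window} with $N=0$, $K=2$, $\sigma=2^j$:
\[
 \norm{\langle Y^0\rangle_w-Y^0}\le C\sum_{j\ge1}2^{-j}\,2^{j/2}\,\tau\le C\tau . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
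Choose a real function $\varphi\in C_0^\infty(-1,1)$ with $\int\varphi^2=1$. Put $\varphi_r=\varphi(\log H-r)$, so that $\int\varphi_r^2\,\dd r=1$ and $\varphi_r=0$ for $r\le-1$. With $\Lambda_r=e^{\lceil r\rceil+1}$, the operator $\varphi_r$ is localised to energies in $[e^{-3}\Lambda_r,\Lambda_r]$. Let $1_r$ be the spectral projection for this interval. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
 \Bigl\lVert\int\varphi_rY_r\varphi_r\,\dd r\Bigr\rVert\le\sup_r\norm{1_rY_r1_r}.
\end{equation}
For $r>-1$, set $A_r=A_{\Lambda_r}$ if $\Lambda_r\le2e^3\Lambda_*$, and $A_r=P_0$ otherwise. Define the self-adjoint operator
\[
 \widetilde P=\int\varphi_rA_r\varphi_r\,\dd r .
\]
Plancherel's theorem in the variable $r$ gives
\[
 \int\varphi_rP_0\varphi_r\,\dd r=\frac1{2\pi}\int|\hat\varphi(\xi)|^2\,H^{\I\xi}P_0H^{-\I\xi}\,\dd\xi .
\]
By Lemma~\ref{lem:P0}, this differs from $P_0$ by at most $C\eps$. If $\varphi_rE_{2\Lambda}\ne0$, then $\Lambda_r\le2e^3\Lambda$. So~\eqref{eq:CS} and Lemma~\ref{lem:A} give, for $\Lambda\le\Lambda_*$ and with adjusted constants in $\omega$,
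\begin{equation}\label{eq:tilde}
\begin{gathered}
 \norm{\widetilde P-P_0}\le C\tau(\Lambda_*),\qquad \norm{(\widetilde P-P_0)E_{2\Lambda}}\le C\tau(\Lambda),\\
 \norm{[H,\widetilde P]E_{2\Lambda}}\le\omega(\Lambda).
\end{gathered}
\end{equation}
For every $r$ we have $\norm{1_r[H,A_r]1_r}\le C\eps\Lambda_r$, by Lemma~\ref{lem:A} or Lemma~\ref{lem:P0}. The operator $\widetilde P$ preserves the vectors of bounded energy, which form a core for $H$. Hence, by~\eqref{eq:CS}, it preserves $\dom(H)$ and
\begin{equation}\label{eq:tildeH}
 \norm{[H,\widetilde P]H^{-1}}\le C\eps .
\end{equation}

For small $\tau_0$ we have $\norm{\widetilde P-P_0}\le\frac14$. Then $\widetilde R=(\widetilde P-z)^{-1}$ has norm at most $4$ on the circle $|z-1|=\frac12$, and
\[
 P_\eps=\frac{\I}{2\pi}\int_{|z-1|=1/2}\widetilde R\,\dd z
\]
is an orthogonal projection with $\norm{P_\eps-P_0}\le C\tau(\Lambda_*)$. By~\eqref{eq:tildeH}, $H(\widetilde P-z)H^{-1}=\widetilde P-z+\cO(\eps)$ is invertible. So $\widetilde R$ is uniformly bounded on $\dom(H)$, where $[H,\widetilde R]=-\widetilde R[H,\widetilde P]\widetilde R$. Thus $\norm{[H,\widetilde R]H^{-1}}\le C\eps$, which proves~\eqref{eq:global}.

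Let $X=\norm{[H,\widetilde R]E_\Lambda}$ and $Q=(1-E_{2\Lambda})\widetilde RE_\Lambda$. We have
\[
 HQ=QH+(1-E_{2\Lambda})[H,\widetilde R]E_\Lambda,\qquad \norm{QH}\le\Lambda\norm Q\le\tfrac12\norm{HQ}.
\]
Therefore $\norm{HQ}\le2X$. Insert $\widetilde RE_\Lambda=E_{2\Lambda}\widetilde RE_\Lambda+Q$ into the formula for $[H,\widetilde R]$, and use~\eqref{eq:tilde} and~\eqref{eq:tildeH}. This gives
\[
 X\le16\,\omega(\Lambda)+C\eps X .
\]
As $X$ is finite and $\eps\le\tau_0$, this proves~\eqref{eq:main}.

Finally, $\norm Q\le X/\Lambda\le C\eps$, and
\[
 \bigl(\widetilde R-(P_0-z)^{-1}\bigr)E_\Lambda=-(P_0-z)^{-1}(\widetilde P-P_0)\bigl(E_{2\Lambda}\widetilde RE_\Lambda+Q\bigr).
\]
By~\eqref{eq:tilde}, integration over $z$ gives $\norm{(P_\eps-P_0)E_\Lambda}\le C\tau(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eff}]
Let $H_{\mathrm d}=P_\eps HP_\eps+P_\eps^\perp HP_\eps^\perp$. Then $H-H_{\mathrm d}=(2P_\eps-1)[P_\eps,H]$. This difference has $H$-bound $C\eps$, and its norm on $E_\Lambda\cH$ is at most $\omega=\omega(\Lambda)$. Self-adjointness follows from the Kato--Rellich theorem. Duhamel's formula bounds both $(e^{-\I\xi H}-e^{-\I\xi H_{\mathrm d}})E_\Lambda$ and $[e^{-\I\xi H},P_\eps]E_\Lambda$ by $|\xi|\omega$. This gives (1).

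For (2), let $u_j$ be a Weyl sequence of $H_{\mathrm d}$ at $\lambda$. Then $\norm{(H-\lambda)u_j}\le C\eps\Lambda+o(1)$, so $\norm{E_\Lambda u_j}\ge\frac12$ for large $j$. Moreover $\norm{(H-\lambda)E_\Lambda u_j}\le\omega+o(1)$, since $E_\Lambda(H-H_{\mathrm d})$ has norm at most $\omega$ by taking adjoints.

For (3), a Weyl sequence of $H$ in $E_\Lambda\cH$ gives $\dist(\lambda,\sigma(H_{\mathrm d}))\le\omega\le C\eps$. For a unit vector $u\in P_\eps^\perp\dom(H)$, Equation~\eqref{eq:fq} gives
\[
 (1+C\eps)\,q(u,u)\ge\Lambda_1\norm{P_0^\perp u}^2\ge\Lambda_1(1-C\eps^2).
\]
So the block $P_\eps^\perp HP_\eps^\perp$ has no spectrum below $\Lambda_1-C\eps$, and (3) follows after enlarging $C$.
\end{proof}

\section{Optimality}\label{sect:opt}

The example is built from long stretches of exactly solvable helical potentials, in which every frequency occurs.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
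Let $(n_j)_{j\ge1}$ take every positive integer value infinitely often, and let $I_j=[j^2,(j+1)^2)$. With the standard Gaussian density $\mathsf g$, put
\[
 a(x)=\sum_jb_{n_j}e^{\I n_jx}\,(1_{I_j}*\mathsf g)(x),\qquad
 V(x)=\begin{pmatrix}1&\overline{a(x)}\\ a(x)&-1\end{pmatrix}.
\]
Let $\sigma_1,\sigma_3$ be the Pauli matrices, and consider
\[
 H=-\eps^2(1-\kappa\eps\sigma_3)\partial_x^2-\partial_y^2+V
\]
on $\RR\times[0,1]$, with Dirichlet conditions. Since $\sum_j|\partial^k(1_{I_j}*\mathsf g)|\le\norm{\mathsf g^{(k)}}_{L^1}\le\sqrt{k!}$, we have $|a|\le\frac12$ and
\[
 |\partial^la|\le\sum_{i\le l}\binom li\sqrt{(l-i)!}\;\sup_nb_nn^i .
\]
So Condition~\ref{cond:geom} holds with $s=\infty$. For $b_n=\frac12\exp(-n^{1/s})$ it holds with the given $s$, because $n^i\exp(-n^{1/s})\le s^{si}\,i!^s$. The vertical eigenvalues are $\pi^2k^2\pm\sqrt{1+|a|^2}$, $k\ge1$. The lowest one satisfies Condition~\ref{cond:gap} with $f_-=0$ and $f_+=\pi^2$.

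Fix $n$ with $\eps n\le1$, put $b=b_n$, and consider first the model $a=be^{\I nx}$. On the plane waves
\[
 \sqrt2\sin(\pi y)\,\bigl(\xi_1e^{\I(p-n/2)x},\ \xi_2e^{\I(p+n/2)x}\bigr)
\]
the operator acts on $(\xi_1,\xi_2)$ as a scalar plus $\Delta\sigma_3+b\sigma_1$, where
\[
 \Delta=\Delta(p)=1-\eps^2np-\kappa\eps^3(p^2+n^2/4).
\]
The projection $P_0$ acts as the lower spectral projection of $\sigma_3+b\sigma_1$. The two eigenvalues $\lambda_\pm$ differ by $2\sqrt{\Delta^2+b^2}$. The matrix element of $P_0$ between the two eigenvectors is, in modulus, half the sine of the angle between $(b,1)$ and $(b,\Delta)$, that is
\[
 \gamma=\frac{b\,|1-\Delta|}{2\sqrt{(1+b^2)(\Delta^2+b^2)}} .
\]
For $0\le p\le p_0:=\sqrt\Lambda/(2\eps)$ and $\Lambda\ge36$ we have $\lambda_\pm\le\pi^2+\frac38(\sqrt\Lambda+1)^2+2<\Lambda$.

Now return to $H$. Let $j\to\infty$ with $n_j=n$. On the middle half of $I_j$, the difference $a-be^{\I nx}$ tends to zero uniformly. Multiply the two eigenfunctions of the model by one normalised, dilated bump function supported there, and apply $E_\Lambda$. This gives $u_j^\pm\in E_\Lambda\cH$ with
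\[
 \norm{u_j^\pm}\to1,\qquad (H-\lambda_\pm)u_j^\pm\to0,\qquad |\scpro{u_j^+}{P_0u_j^-}|\to\gamma .
\]
Since $\scpro{u_j^+}{[H,P]u_j^-}=(\lambda_+-\lambda_-)\scpro{u_j^+}{Pu_j^-}+o(1)$, we conclude that
\begin{equation}\label{eq:lower}
 \norm{[H,P]E_\Lambda}\ge2\sqrt{\Delta^2+b^2}\,\bigl(\gamma-\norm{(P-P_0)E_\Lambda}\bigr).
\end{equation}

For (1), take $n=1$. We have $1-\Delta(0)\le\eps^3/4$ and $1-\Delta(p_0)\ge\tau/4$. So there is $p\in[0,p_0]$ with $1-\Delta=\frac14\min(\tau,1)$. There $2\sqrt{\Delta^2+b^2}\ge1$ and $\gamma\ge\frac1{10}b_1\min(\tau,1)$, and~\eqref{eq:lower} gives the claim.

For (2), take $n=\lceil2/t\rceil$, so that $\eps n\le2/\sqrt\Lambda+\eps\le1$. Then $\Delta(0)>0$ and $\Delta(p_0)\le1-nt/2\le0$. At a zero of $\Delta$ in $[0,p_0]$ we have $\gamma\ge1/\sqrt5$, and~\eqref{eq:lower} gives
\[
 \norm{[H,P]E_\Lambda}\ge2b_n\bigl(1/\sqrt5-1/4\bigr)\ge b_n/3 .
\]
The last assertion follows from $n^{1/s}\le1+(2/t)^{1/s}$.
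\end{proof}

\end{document}
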